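\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hsd}{\mathscr{H}}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\Gh}{\widehat{\mathcal{G}}_n}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short construction of the Schulz--Wiygul minimal surfaces\\ in the three-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schulz and Wiygul on spherical analogues of the Costa--Hoffman--Meeks surfaces.
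The equivariant min-max theorem is applied to the zero sets of an explicit family of polynomials.
Crofton's formula gives both bounds on the width, and one application of the Poincar\'e--Hopf theorem fixes the genus and reduces the symmetry statement to a single inequality.
The argument also shows that the $n$th surface has genus exactly $2n$, as Schulz and Wiygul conjectured.
\end{abstract}

\section{Introduction}

Closed embedded surfaces of zero mean curvature in the round sphere $\Sp^3$ have been classified only in genus $0$ and $1$, where they are great spheres by Almgren \cite{Almgren} and Clifford tori by Brendle \cite{Brendle}.
The first examples of higher genus are due to Lawson \cite{Lawson}, who obtained them by reflecting solutions of Plateau problems.
Others have since been found by variants of his method \cite{KPS}, by gluing \cite{KapouleasYang}, by eigenvalue optimization \cite{KKMS} and by equivariant min-max theory \cite{KetoverEq}.

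Schulz and Wiygul \cite{SW} recently used min-max theory to construct surfaces which resemble the union of a great sphere and a Clifford torus, in the way that the Costa--Hoffman--Meeks surfaces resemble the union of a plane and a catenoid.
The purpose of this article is to give a simpler proof of their main result \cite[Theorem~1.1]{SW}, in the following sharper form.
The group $\Gn$ is defined in \eqref{eqn:group}, and $\hsd^2$ denotes area.

\begin{theorem}\label{thm:main}
Let $n\geq2$ be an integer.
Then $\Sp^3$ contains a closed, embedded minimal surface $\Gamma_n$ which is $\Gn$-equivariant and satisfies the following.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{main:genus} Its genus is $2n$.
\item\label{main:area} Its area obeys $2\pi^2<\frac{15}{2}\pi\leq\hsd^2(\Gamma_n)<2\pi^2+4\pi+\frac1{25}$.
\item\label{main:axes} The equator $\Sp^1$ and $n$ equally spaced meridians of the great sphere $\Sp^2$ lie on $\Gamma_n$.
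\item\label{main:sym} If $n\geq4$, every isometry of $\Sp^3$ preserving $\Gamma_n$ belongs to $\Gn$, which has order $8n$.
\item\label{main:index} Its Morse index is no less than $4n-1$.
\end{enumerate}
\end{theorem}

In \cite{SW} the genus is shown to be $2n$ or $2n-2$, and the lower area bound is $2\pi^2$.
Our Corollary~\ref{cor:genus} applies to the surfaces of \cite{SW} as well, and confirms the conjecture made there that the genus is always $2n$.

We keep the one deep tool on which the existence statement in \cite{SW} rests, the general equivariant min-max theorem (Theorem~\ref{thm:minmax}).
No result of \cite{SW} is used.
The simplification lies in three places.
\begin{itemize}
\item The sweepout is not cut, pasted and smoothed. It is given by the equation
\[x_4(|z|^2-t)+\varepsilon\,x_3\Imag z^n=0.\]
\item A computation with spherical harmonics shows that the width is at least $15\pi/2$.
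It replaces the stability of the isoperimetric inequality, the classification of invariant great spheres, Almgren's theorem and the Marques--Neves solution \cite{MarquesNeves} of the Willmore conjecture.
\item Counting the critical points of one angle function replaces the orbifold Riemann--Hurwitz analysis.
The same count locates enough umbilics for \ref{main:sym} to follow in a few lines, without classifying the ways in which a symmetry might move the equator.
\end{itemize}

Several ideas come from earlier work.
The group, the plan of merging a great sphere with a family of tori, and the use of umbilics to limit symmetries are due to Schulz and Wiygul.
Sweepouts which exchange two half-spaces, and the choice of a balanced slice in them, appear in Ketover's work \cite{KetoverFB} on the unit ball.
Polynomial sweepouts controlled by Crofton's formula are familiar from the work of Gromov and Guth (see \cite{Guth}).
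Lemma~\ref{lem:harmonics} is a relative of the Sturm--Hurwitz theorem, and its comparison of perimeter with an averaging operator is in the spirit of Ledoux \cite{Ledoux}.
Lemma~\ref{lem:count} is a tangency count of Rad\'o type (see Hoffman--Mart\'in--White \cite{HMW}) for the great spheres through a great circle, a setting which recalls \cite[Theorem~11.1]{HardtSimon}.
The proof of \ref{main:index} uses the same Jacobi field as \cite{SW} and is the nodal domain argument of Choe \cite{Choe}.

\section{Structure of equivariant minimal surfaces}

Fix $n\geq2$.
We identify $\R^4$ with $\C^2$ through $z=x_1+ix_2$ and $w=x_3+ix_4$, and consider the following subsets of $\Sp^3$:
\[
\Sp^2=\{x_4=0\},\qquad
\Sp^1=\{w=0\},\qquad
\Sp^1_\perp=\{z=0\},\qquad
P=\{(p,0): p^{2n}=-1\}.
\]
We call $\Sp^1$ the \emph{equator} and $\pm e_3=\pm(0,0,1,0)$ the \emph{poles}.
The \emph{meridians} are the $n$ great circles $\Sp^2\cap\{z\in e^{ij\pi/n}\R\}$ with $j\in\Z$.
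Let $X_n$ be the union of the equator and the meridians.
The $2n$ points of $P$ lie on the equator, halfway between consecutive meridians.

The group $\Gn\subset\mathrm O(4)$ is generated by the three maps
\begin{equation}\label{eqn:group}
(z,w)\mapsto(\bar z,\bar w),\qquad
(z,w)\mapsto(e^{i\pi/n}\bar z,w),\qquad
(z,w)\mapsto(z,-w).
\end{equation}
A set is \emph{$\Gn$-equivariant} if every element of $\Gn$ maps it to itself.

Let $D\subset\mathrm O(2)$ be the dihedral group of order $4n$ which preserves $P$, and let $\Gh$ consist of the $16n$ maps $(z,x_3,x_4)\mapsto(Az,\pm x_3,\pm x_4)$ with $A\in D$.
The maps \eqref{eqn:group} lie in $\Gh$ and preserve the polynomial $x_3x_4\Imag z^n$, which the reflection in $\Sp^2$ does not.
Moreover $\Gn$ projects onto $D$ with nontrivial kernel. Hence
\begin{equation}\label{eqn:description}
\Gn=\{h\in\Gh: h\text{ preserves }x_3x_4\Imag z^n\},\qquad |\Gn|=8n.
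\end{equation}
In particular $\Gn$ contains the rotation $R(z,w)=(e^{2\pi i/n}z,w)$, the half-turns about the circles in $X_n$, and the $n$ reflections $(z,w)\mapsto(p^2\bar z,w)$ with $p^{2n}=-1$.
The kernel of $\Gn\to D$ is generated by the half-turn about $\Sp^1$.
So the stabilizer of a point outside $\Sp^1\cup\Sp^1_\perp$ has order at most $2$, and the orbit of such a point has at least $4n$ elements.
Likewise, at all but finitely many points of $X_n$ the stabilizer is generated by one half-turn.

Our topological control comes from the next lemma, which needs no symmetry assumption.

\begin{lemma}[Tangency count]\label{lem:count}
Let $\Gamma\subset\Sp^3$ be a closed, connected, embedded minimal surface of genus $g$ which contains $\Sp^1$ and is not a great sphere.
Then $\arg w$ extends to a smooth map $\phi\colon\Gamma\to\R/\pi\Z$.
At each $x\in\Gamma$ the function $\phi-\phi(x)$ vanishes to a finite order $k(x)\geq1$, and
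\begin{equation}\label{eqn:count}
\sum_{x\in\Gamma}\bigl(k(x)-1\bigr)=2g-2.
\end{equation}
The restriction of $\ell_x=\Imag(e^{-i\phi(x)}w)$ to $\Gamma$ vanishes at $x$ to order $k(x)$ if $x\notin\Sp^1$, and to order $k(x)+1$ if $x\in\Sp^1$.
\end{lemma}

\begin{proof}
Locally on $\Gamma$ we can write $w=\rho e^{i\phi}$ with smooth real functions $\rho$ and $\phi$.
Away from $\Sp^1$ take $\rho=|w|$.
Near a point of $\Sp^1$ choose a coordinate $y$ on $\Gamma$ with $\Sp^1=\{y=0\}$.
Then $w=y\eta$ for a smooth complex function $\eta$.
It is nonzero near that point, because $dw$ annihilates only the direction of $\Sp^1$ there.
Take $\rho=y|\eta|$ and $\phi=\arg\eta$.
The local functions $\phi$ agree modulo $\pi$.

Fix $x\in\Gamma$. Near $x$ we have, up to sign,
\[
\ell_x=\rho\,\sin\bigl(\phi-\phi(x)\bigr).
\]
Being linear, $\ell_x$ solves $\Delta_\Gamma\ell_x+2\ell_x=0$.
It vanishes at $x$ to finite order, since $\Gamma$ is analytic and not a great sphere.
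Its leading Taylor term in normal coordinates is therefore a harmonic polynomial in two variables, and so a product of pairwise independent real linear forms.
The leading term of $\rho$ is a constant if $x\notin\Sp^1$ and a linear form if $x\in\Sp^1$.
This proves the last claim, and shows that the leading term of $\phi-\phi(x)$ is a product of $k(x)$ pairwise independent linear forms.

The gradient of such a product has no zero away from the origin.
Its winding number is $1-k(x)$, as one sees by moving the lines until they meet at equal angles and the product becomes harmonic.
Thus the zeros of $\nabla\phi$ are isolated and have index $1-k(x)$, and \eqref{eqn:count} is the Poincar\'e--Hopf theorem.
\end{proof}

\begin{corollary}\label{cor:genus}
Let $\Gamma\neq\Sp^2$ be a closed, connected, embedded, $\Gn$-equivariant minimal surface containing $X_n$.
Then its genus $g$ is at least $2n$.
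If $g=2n$, then $k=n$ at the poles, $k=2$ on $P$, and $k=1$ everywhere else.
\end{corollary}

\begin{proof}
The only great sphere containing $X_n$ is $\Sp^2$, so Lemma~\ref{lem:count} applies.
At either pole $k\geq n$, because $\phi$ vanishes along the $n$ meridians through it.
For $(p,0)\in P$, the symmetry $(z,w)\mapsto(p^2\bar z,-w)$ fixes $(p,0)$, acts as $-1$ on the tangent space there, and preserves $\phi$.
Hence $k\geq2$ on $P$.
Now \eqref{eqn:count} gives $2g-2\geq2(n-1)+2n$, with equality only in the situation described.
\end{proof}

\section{Construction of an algebraic sweepout}

Following \cite[Definition~2.10]{FKS}, a \emph{$\Gn$-sweepout} is a family $\{\Sigma_t\}_{t\in[0,1]}$ of $\Gn$-equivariant subsets of $\Sp^3$ which is continuous in the varifold sense and which, for $0<t<1$, is a smooth family of closed embedded surfaces.

Let $dc$ be the $\mathrm O(4)$-invariant probability measure on the set of unit speed great circles $c\colon\R\to\Sp^3$.
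Crofton's formula (see \cite{Santalo}) states that for a Borel subset $M$ of a smooth surface and $0<\tau\leq2\pi$,
\begin{equation}\label{eqn:crofton}
\int\#\{s\in[0,\tau): c(s)\in M\}\,dc=\frac{\tau}{4\pi^2}\,\hsd^2(M).
\end{equation}
For $t,\varepsilon\in[0,1]$ we define a function on $\Sp^3$ by
\[
f_{t,\varepsilon}=x_4\,a+x_3\,b,\qquad\text{where}\quad a=|z|^2-t,\quad b=\varepsilon\Imag z^n.
\]
By \eqref{eqn:description}, each element of $\Gn$ multiplies $f_{t,\varepsilon}$ by the same sign as it multiplies $x_4$.
Hence the zero set $S_{t,\varepsilon}$ of $f_{t,\varepsilon}$ is $\Gn$-equivariant. It contains $X_n$.

\begin{lemma}\label{lem:sweepout}
For sufficiently small $\varepsilon_0>0$, set $\Sigma_t=S_{t,\,\varepsilon_0t(1-t)}$ for $0<t<1$ and $\Sigma_0=\Sigma_1=\Sp^2$.
Then $\{\Sigma_t\}$ is a $\Gn$-sweepout with $\max_t\hsd^2(\Sigma_t)<2\pi^2+4\pi+\frac1{25}$.
For $0<t<1$ the surface $\Sigma_t$ is connected and has genus $2n$.
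\end{lemma}

\begin{proof}
\emph{Regularity.}
Write $f=f_{t,\varepsilon}$.
At a zero of $f$ the vector $(0,b+ia)$ is tangent to $\Sp^3$, and the derivative of $f$ along it is $a^2+b^2$.
So singular zeros occur only where $a=b=0$, and there $df=x_4\,da+x_3\,db$.
If $0<t<1$ and $\varepsilon>0$, then at such a point $w\neq0$ and the forms $da$ and $db$ are independent.
Thus $S_{t,\varepsilon}$ is a regular level set, depending smoothly on the parameters.
In the remaining cases the singular zeros lie on at most two circles: on $\{a=0\}$ if $t\in\{0,1\}$, and on $\{a=x_4=0\}$ if $0<t<1$ and $\varepsilon=0$.

\emph{Genus.}
Let $0<t<1$ and $\varepsilon>0$.
The equation $f=0$ is linear in $w$.
So the fibre of $z\colon S_{t,\varepsilon}\to\{|z|\leq1\}$ over an interior point consists of two points, except that it is a circle over each of the $2n$ solutions of $a=b=0$.
Removing these circles and $\Sp^1$ from $S_{t,\varepsilon}$ does not change the Euler characteristic, and leaves a double cover of an open disc with $2n$ punctures.
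Hence $\chi(S_{t,\varepsilon})=2(1-2n)$.
Every component of this cover accumulates on $\Sp^1$, so $S_{t,\varepsilon}$ is connected and has genus $2n$.

\emph{Continuity and area.}
On almost every great circle $f$ is a nonzero trigonometric polynomial of degree at most $n+1$, and has at most $2n+2$ zeros.
The great circles which meet a given ball of radius $\delta$ have measure $O(\delta^2)$.
By \eqref{eqn:crofton}, the area of $S_{t,\varepsilon}$ is therefore $O(\delta^2)$ in such a ball and $O(\delta)$ in the $\delta$-neighbourhood of any circle, uniformly in $t$ and $\varepsilon$.
Away from its singular circles, each $S_{t,\varepsilon}$ is the smooth limit of the nearby zero sets by the implicit function theorem.
It follows that $S_{t,\varepsilon}$ depends continuously on $(t,\varepsilon)\in[0,1]^2$ as a varifold, and its area is uniformly continuous.
Finally $S_{t,0}=\Sp^2\cup\{|z|^2=t\}$ equals $\Sp^2$ as a varifold for $t\in\{0,1\}$, and
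\[
\hsd^2(S_{t,0})=4\pi+4\pi^2\sqrt{t(1-t)}\leq4\pi+2\pi^2.\qedhere
\]
\end{proof}

\section{Estimate of the width}

The \emph{width} of a $\Gn$-sweepout $\{\Sigma_t\}$ is
\[
W=\inf_{\Phi}\,\sup_{t\in[0,1]}\hsd^2\bigl(\Phi_t(\Sigma_t)\bigr).
\]
The infimum runs over smooth families $\{\Phi_t\}_{t\in[0,1]}$ of diffeomorphisms of $\Sp^3$ which commute with $\Gn$ and satisfy $\Phi_0=\Phi_1=\mathrm{id}$.
To bound it from below we show that a function without low frequencies has to change sign across a large surface.

\begin{lemma}\label{lem:harmonics}
Let $\Lambda\subset\Sp^3$ be a smooth closed surface and let $v\colon\Sp^3\setminus\Lambda\to\{-1,1\}$ be locally constant.
If $v$ is $L^2$-orthogonal to all polynomials of degree at most $2$, then $\hsd^2(\Lambda)\geq15\pi/2$.
\end{lemma}

\begin{proof}
Normalize the volume of $\Sp^3$ to be $1$ and expand $v=\sum_{j\geq3}v_j$ in spherical harmonics, so that $\sum_j\|v_j\|^2=1$.
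The mean of $v_j$ over the geodesic sphere of radius $\tau$ about $x$ is $\mu_jv_j(x)$, where
\[
\mu_j=\frac{\sin\bigl((j+1)\tau\bigr)}{(j+1)\sin\tau}.
\]
Indeed, as a function of $\tau$ this is the regular radial solution of $\Delta\mu+j(j+2)\mu=0$ with value $1$ at $\tau=0$.
Choose $\tau=\pi/5$.
Then $\mu_3=\frac14$ and $\mu_j\leq0$ for $4\leq j\leq9$.
For $j\geq10$ we have $\mu_j\leq\frac2{11}$, because $\sin\tau>\frac12$.
An arc whose endpoints have opposite values of $v$ must meet $\Lambda$.
Hence \eqref{eqn:crofton} yields
\[
\frac{\hsd^2(\Lambda)}{20\pi}
\geq\int\frac{1-v(c(0))\,v(c(\tau))}{2}\,dc
=\frac12\Bigl(1-\sum_{j\geq3}\mu_j\|v_j\|^2\Bigr)
\geq\frac38.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:width}
The width of the sweepout from Lemma~\ref{lem:sweepout} satisfies $\frac{15}2\pi\leq W<2\pi^2+4\pi+\frac1{25}$.
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:sweepout}.
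Given $\{\Phi_t\}$ as above, put
\[
v^t=\sign\bigl(f_{t,\,\varepsilon_0t(1-t)}\circ\Phi_t^{-1}\bigr).
\]
Almost everywhere $v^0=\sign x_4$ and $v^1=-\sign x_4$.
The zero sets are null, so $\int v^tx_4$ is continuous in $t$ by dominated convergence.
It therefore vanishes for some $t\in(0,1)$.

For this $t$ the function $v=v^t$ is orthogonal to $x_4$.
It is orthogonal to the other monomials of degree at most $2$ because it transforms under $\Gn$ as $x_4$ does.
Oddness under $(z,w)\mapsto(z,-w)$ takes care of the monomials of even degree in $(x_3,x_4)$.
Oddness under $(z,w)\mapsto(\bar z,\bar w)$ takes care of $x_3$.
Invariance under $R$ takes care of $zx_3$ and $zx_4$.
Lemma~\ref{lem:harmonics} now gives $\hsd^2(\Phi_t(\Sigma_t))\geq15\pi/2$.
\end{proof}

\section{Control of topology and geometry}

\subsection{Existence, genus and area}

We state the general equivariant min-max theorem for the group and the ambient manifold at hand.

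\begin{theorem}[{\cite[Theorem~2.14 and Remark~1.2]{FKS}, \cite[Theorem~3.2\,(iii)]{KetoverFB}}]\label{thm:minmax}
Let $\{\Sigma_t\}$ be a $\Gn$-sweepout of $\Sp^3$ whose slices for $0<t<1$ are connected of genus $g$, and whose width $W$ exceeds the areas of $\Sigma_0$ and $\Sigma_1$.
\begin{enumerate}[label={\normalfont(\alph*)},nosep]
\item There are a closed, connected, embedded, $\Gn$-equivariant minimal surface $\Gamma$ of genus at most $g$ and a positive integer $m$ such that $W=m\,\hsd^2(\Gamma)$.
\item If all $\Sigma_t$ contain an arc along which the stabilizer is generated by the half-turn about that arc, then $\Gamma$ contains the arc and $m$ is odd.
\end{enumerate}
\end{theorem}

Part (a) is due to Franz, Ketover and Schulz, with connectedness following from Frankel's theorem \cite{Frankel}.
Part (b) is due to Ketover, who formulates it for rotation groups of the ball and notes that it carries over to closed three-manifolds.
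Its proof takes place in a small ball about a point of the arc, where only the half-turn acts, so reflections elsewhere in the group play no role.
Both parts are invoked in this form in \cite[\S\,5.1]{SW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:genus}--\ref{main:axes}]
By Lemma~\ref{lem:width} we have $W>4\pi$, so Theorem~\ref{thm:minmax} applies to the sweepout of Lemma~\ref{lem:sweepout}.
It yields a surface $\Gamma_n\supset X_n$ of genus at most $2n$ and an odd integer $m$ with $m\,\hsd^2(\Gamma_n)=W<12\pi$.
Every closed minimal surface in $\Sp^3$ has area at least $4\pi$, by the monotonicity formula for its cone.
Thus $m=1$, and \ref{main:area} is Lemma~\ref{lem:width}.
In particular $\Gamma_n\neq\Sp^2$, so the genus is $2n$ by Corollary~\ref{cor:genus}.
\end{proof}

\subsection{The symmetry group}

At a point of $\Gamma_n$, the linear function defining the tangent great sphere vanishes along $\Gamma_n$ to some order $d\geq2$.
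The point is an \emph{umbilic of multiplicity $d-2$} if $d>2$.
Since $d-2$ is the vanishing order of the holomorphic Hopf differential, the multiplicities add up to $4g-4=8n-4$ (see \cite[Proposition~1.5]{Lawson}).

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:sym}]
Let $n\geq4$.
By Lemma~\ref{lem:count} and Corollary~\ref{cor:genus}, the poles are umbilics of multiplicity $n-2\geq2$, while the umbilics on $\Sp^1$ are exactly the points of $P$ and have multiplicity $1$.
Moreover the poles are the only points of $\Gamma_n\cap\Sp^1_\perp$.
Indeed, the tangent plane at such a point is $R$-invariant and hence equal to $\C\times\{0\}$, which makes the point critical for $\phi$.

Let $h\in\mathrm O(4)$ preserve $\Gamma_n$.
Then $h(e_3)$ is an umbilic of multiplicity $n-2$, so it does not lie on $\Sp^1$.
If it did not lie on $\Sp^1_\perp$ either, its $\Gn$-orbit and the poles would have total multiplicity at least
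\[
(4n+2)(n-2)>8n-4,
\]
which is impossible.
Hence $h(e_3)=\pm e_3$.
It follows that $h$ preserves the tangent plane $\C\times\{0\}$ at the poles, and with it the set $P$ of umbilics on $\Sp^1$.
This means that $h\in\Gh$.

If $h\notin\Gn$, then all of $\Gh$ preserves $\Gamma_n$, because $\Gn$ has index two.
In particular the reflection in $\Sp^2$ does.
Near $e_3$ the surface is a graph over $\Sp^2$, so $x_4$ would vanish identically there, contradicting $k(e_3)=n$.
\end{proof}

\subsection{Lower bound for the Morse index}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:index}]
Let $\nu$ be a unit normal on $\Gamma_n$ and let $u=\langle K,\nu\rangle$ be the Jacobi field of the Killing field $K(z,w)=(iz,0)$.
If $u$ vanished identically, $\Gamma_n$ would contain every rotated copy of a meridian, and hence $\Sp^2$.
So $u\not\equiv0$.

Each reflection $(z,w)\mapsto(p^2\bar z,w)$ in $\Gn$ reverses $K$ and preserves $\nu$, as one sees at $e_3$.
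The half-turn about $\Sp^1$ preserves $K$ and reverses $\nu$, as one sees on $\Sp^1$.
Thus $u$ is odd under all these maps, and in particular vanishes on the $n$ mirrors.
The mirrors cut $\Sp^3$ into $2n$ wedges, which are permuted transitively by the reflections and are each preserved by the half-turn.
So $u$ takes both signs in every wedge and has at least $4n$ nodal domains.

If the index is $I$, then $0$ is the $(I+1)$st eigenvalue of the Jacobi operator.
By Courant's nodal domain theorem, $u$ has at most $I+1$ nodal domains.
Therefore $I\geq4n-1$.
\end{proof}

\end{document}
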